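\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\begin{document}

\title{A short proof of the structure theorem for mod $p^m$ singular Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"ocherer and Kikuta described the mod $p^m$ singular Siegel modular forms of level $N$, degree $n+r$ and $p$-rank $r<p-1$ by theta series of level dividing $p^eN$, under the assumption $n\ge r$.
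We give a short proof of their theorem by a reduction to elliptic modular forms.
The same proof works for every $n\ge 1$, which confirms their conjecture that the assumption $n\ge r$ is unnecessary.
\end{abstract}

\section{Introduction}
By the work of Freitag \cite{Frei}, singular Siegel modular forms are described by theta series.
B\"ocherer and Kikuta \cite{BK1} began the study of forms which become singular only after reduction mod $p^m$.
Their structure theorem \cite[Theorem 3.2]{BK2} concerns such a form $F$ of level $N$, degree $n+r$ and $p$-rank $r$, where $p>r+1$ and $n\ge r$. It has two parts.
\begin{itemize}\setlength{\itemsep}{-3pt}
\item Modulo $p^m$, the form $F$ is a finite linear combination of theta series of quadratic forms in $r$ variables. Their filtrations and characters are controlled by the weight and the character of $F$.
\item The levels of these quadratic forms divide $p^eN$ for some $e$.
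\end{itemize}
In \cite{BK2}, the first part rests on an abstract Sturm bound, on the weight congruence of \cite{BK1}, on weight congruences in higher degree, and on an induction on $m$.
The second part needs a $q$-expansion principle for Siegel modular forms of level divisible by $p$, and a higher degree version of Kitaoka's transformation formula, obtained from Ibukiyama's differential operators.

We prove both parts without these tools, for all $m$ at once and for all $n\ge1$ (Theorem \ref{Thm:main}).
The idea is to keep the off-diagonal variable, which is set to zero in \cite{BK2}.
Then every quadratic form $S$ that occurs yields a Jacobi form of degree one and level $N$ which is congruent to the Jacobi theta series of $S$.
The level of $S$ can be read off from one constant term of its values at torsion points.
The remaining assertions follow from the fact that a space of elliptic modular forms mod $p$ is a finite set.
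Besides textbook material, we quote only the classical $q$-expansion principle for elliptic modular forms. It is used once, and only for the second part.

Several ingredients come from earlier work.
The expansion and the induction in Section \ref{Sec:4} are Jacobi form versions of \cite[Lemma 4.1, Proposition 4.2]{BK2}, which build on Freitag's method and on the primitive Fourier coefficients of B\"ocherer--Raghavan \cite{BR}. For an index of minimal determinant, the Jacobi form version appears in \cite[Section 4]{BK3}.
Lemma \ref{Lem:weight} is a form of the weight congruence of Serre \cite{Se} and Katz \cite{Kat}. Our proof adapts a pigeonhole argument with Hecke operators from \cite[Proposition 4.1]{BK1}, and we avoid half-integral weights by squaring, as in \cite{BK1,BK3}.
Detecting the level at another cusp is also the strategy of \cite[Proposition 9.2]{BK2}.
Specialization of Jacobi forms at torsion points is found in Eichler--Zagier \cite[Theorem 1.3]{EZ} and was applied to congruences by Richter and Westerholt-Raum \cite{RR}.
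What we need of these ingredients is proved below.

Sections \ref{Sec:2} and \ref{Sec:3} contain the notation and the statement.
The Jacobi forms are constructed in Section \ref{Sec:4}, and the two parts of the theorem are proved in Sections \ref{Sec:5} and \ref{Sec:6}.
An example in Section \ref{Sec:7} shows that the condition $p>r+1$ cannot be dropped.

\section{Preliminaries}
\label{Sec:2}
Throughout, $p$ is an odd prime, $k$, $m$, $N$ are positive integers, and $\chi$ is a Dirichlet character mod $N$ with $\chi^2=1$ and $\chi(-1)=(-1)^k$. We allow $p\mid N$.

\subsection{Siegel modular forms}
We write $\e(A):=\exp(2\pi i\,{\rm tr}A)$, $S[X]:={}^tXSX$ and $S\perp T:=\smat{S}{0}{0}{T}$.
Let $\hh_n$ be the Siegel upper half space, and put $q:=\e(\tau)$ for $\tau\in\hh_1$.
Let $\Lambda_n$ be the set of half-integral symmetric matrices of size $n$, and $\Lambda_n^+$ the subset of positive definite ones.
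We abbreviate by
\[M^{(n)}:=M_k(\Gamma_0^{(n)}(N),\chi)_{\Z_{(p)}}\]
the module of modular forms of degree $n$, weight $k$, level $N$ and character $\chi$ whose Fourier coefficients are $p$-integral rational numbers.

A series $G=\sum_{0\le T\in\Lambda_n}a_G(T)\e(TZ)$ with coefficients in $\Z_{(p)}$ is called \emph{invariant} if $a_G(T[U])=a_G(T)$ for all $U\in{\rm GL}_n(\Z)$.
The elements of $M^{(n)}$ are invariant, since $\chi(-1)=(-1)^k$.
Siegel's operator acts on invariant series by $a_{\Phi G}(T)=a_G(0\perp T)$, and it maps $M^{(n+1)}$ to $M^{(n)}$.

\subsection{Congruences}
Congruences between Fourier series are meant coefficientwise, and $\nu_p$ is the $p$-adic valuation.
\begin{Def}
A form $F\in M^{(n+r)}$ is mod $p^m$ singular of $p$-rank $r$ if $p^m$ divides $a_F(T)$ whenever ${\rm rank}(T)>r$, while $a_F(T)$ is a unit of $\Z_{(p)}$ for some $T$ of rank $r$.
\end{Def}
The modular forms of a given degree, weight, level and character with coefficients in $\Z_{(p)}$ have only \emph{finitely many reductions mod $p$}.
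Indeed, they lie in a complex vector space of finite dimension, and forms whose reductions are linearly independent over $\mathbb{F}_p$ are linearly independent over $\C$.

We use the $q$-expansion principle in the following form; see also \cite[Proposition 2.2]{ABR}.
If $p\nmid N$, we need only the case $p\nmid L$, for which one may also refer to \cite[Section 1.6]{Kat}.
\begin{Thm}[Deligne--Rapoport {\cite[VII, Corollaire 3.12]{DR}}]
\label{Thm:qexp}
Let $f$ be an elliptic modular form of weight $k$ for the principal congruence subgroup $\Gamma(L)$, and let $p^\beta$ be the exact power of $p$ in $L$.
Let $\mathfrak p$ be the maximal ideal of the localization of $\Z[e^{2\pi i/L}]$ at a prime above $p$.
If all Fourier coefficients of $f$ lie in $\mathfrak p$, then so do those of $f|_k\gamma$ for every $\gamma\in\Gamma_0^{(1)}(p^\beta)$.
\end{Thm}

\subsection{Quadratic forms and theta series}
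Let $\cC_s$ be a set of Minkowski reduced representatives of $\Lambda_s^+/{\rm GL}_s(\Z)$.
By reduction theory \cite[Section 2]{Kli}, there is $\delta_s>0$ such that every $S=(\sigma_{ij})\in\cC_s$ satisfies
\begin{equation}
\label{Eq:red}
|2\sigma_{ij}|\le\sigma_{ii}\le\sigma_{jj}\quad(i<j),\qquad S[x]\ge\delta_s\sum_i\sigma_{ii}x_i^2\quad(x\in\Z^s),
\end{equation}
and only finitely many $S\in\cC_s$ have determinant below a given bound.

Let $A(S,T)$ be the number of integral matrices $X$ with $S[X]=T$, and put $\epsilon(S):=A(S,S)$.
For $S$, $T\in\cC_s$ we have
\begin{equation}
\label{Eq:tri}
A(S,T)\ne0\ \Longrightarrow\ S=T\ \text{ or }\ \det S<\det T.
\end{equation}
If $p>s+1$, then $p\nmid\epsilon(S)$, because a rational matrix of order $p$ has size at least $p-1$.

For $S\in\Lambda_s^+$, $Z\in\hh_n$ and $W\in\C^{s,n}$ we put
\[\theta_S^{(n)}(Z,W):=\sum_{Y\in\Z^{s,n}}\e(S[Y]Z+2\,{}^tYSW),\qquad\theta_S^{(n)}:=\theta_S^{(n)}(Z,0).\]
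Thus $\theta_S^{(n)}$ is the invariant series with coefficients $A(S,T)$.
The integers $L$ with $L(2S)^{-1}\in2\Lambda_s$ form an ideal, whose positive generator is ${\rm level}(S)$.
For even $s$, the series $\theta_S^{(n)}$ is a modular form of weight $s/2$ for $\Gamma_0^{(n)}({\rm level}(S))$, with character given by $\chi_S(d)=\bigl(\frac{(-1)^{s/2}\det 2S}{d}\bigr)$ for $d>0$.

We allow $s=0$. Then $\cC_0$ consists of the empty matrix. Its theta series, level and character are $1$, and every $S$ represents it exactly once.

\subsection{Jacobi forms}
For $T\in\Lambda_s^+$, a function $\psi$ on $\hh_n\times\C^{s,n}$ and $\gamma=\smat{A}{B}{C}{D}\in{\rm Sp}_n(\Z)$, put
\[(\psi|\gamma)(Z,W):=\frac{\e(-T[W](CZ+D)^{-1}C)}{\det(CZ+D)^{k}}\,\psi(\gamma Z,W(CZ+D)^{-1}).\]
We denote by $J_T^{(n)}$ the module of Jacobi forms of weight $k$, index $T$, level $N$ and character $\chi$ with Fourier coefficients in $\Z_{(p)}$. Such forms are holomorphic and satisfy:
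\begin{itemize}\setlength{\itemsep}{-3pt}
\item[(J1)] $\psi|\gamma=\chi(\det D)\psi$ for $\gamma\in\Gamma_0^{(n)}(N)$.
\item[(J2)] $\psi(Z,W+\lambda Z+\mu)=\e(-T[\lambda]Z-2\,{}^t\lambda TW)\psi(Z,W)$ for $\lambda,\mu\in\Z^{s,n}$.
\item[(J3)] For each $\gamma\in{\rm Sp}_n(\Z)$, the function $\psi|\gamma$ is a Fourier series in the terms $\e(UZ+2\,{}^tYTW)$ with $U\in\frac1N\Lambda_n$, $2TY\in\Z^{s,n}$ and $U\ge T[Y]$.
\end{itemize}
For a series $G$ of degree $n+s$, let $G_T(Z,W)$ be the coefficient of $\e(TZ')$ in $G\smat{Z}{{}^tW}{W}{Z'}$, where $Z'\in\hh_s$.
It is standard that $G_T\in J_T^{(n)}$ if $G\in M^{(n+s)}$ (see \cite{EZ,Zie}).

Two facts are immediate from the definition. If $\psi\in J_S^{(n)}$, then $\psi(Z,0)\in M^{(n)}$.
If moreover $X\in\Z^{s,s}$ is nonsingular, then $\psi(Z,XW)\in J_{S[X]}^{(n)}$.
Both substitutions preserve congruences.

\section{Results}
\label{Sec:3}
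\begin{Thm}
\label{Thm:main}
Let $n\ge1$, $r\ge0$ and $p>r+1$. Let $F\in M^{(n+r)}$ be mod $p^m$ singular of $p$-rank $r$.
Then $t:=(2k-r)/(p-1)$ is an integer, so $r$ is even, and the following hold.
\begin{itemize}\setlength{\itemsep}{-3pt}
\item[\rm(1)] There are a finite set $\cS\subset\cC_r$ and numbers $c_S\in\Z_{(p)}$ with $\nu_p(c_S)<m$ such that
\[F\equiv\sum_{S\in\cS}c_S\theta_S^{(n+r)}\bmod p^m.\]
For each $S\in\cS$, the series $\theta_S^{(n)}$ is congruent mod $p^{m-\nu_p(c_S)}$ to an element of $M^{(n)}$, and $\chi=\chi_S\bigl(\frac{*}{p}\bigr)^t$.
\item[\rm(2)] There is $e\in\mathbb N$, depending only on $p$, $k$ and $N$, such that ${\rm level}(S)\mid p^eN$ for all $S\in\cS$.
\end{itemize}
\end{Thm}
\begin{Rem}
{\rm(1)} Characters are compared on the integers prime to their moduli. The relation between $\chi$ and $\chi_S$ is the one written $\chi='\chi_S$ in \cite{BK2}. The assertion on $\theta_S^{(n)}$ says in particular that its filtration mod $p^{m-\nu_p(c_S)}$ is at most $k$. Hence the case $n\ge r$ gives all of \cite[Theorem 3.2]{BK2}.

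{\rm(2)} Conjecture 3.4 of \cite{BK2} proposes to remove both conditions $n\ge r$ and $p>r+1$. The theorem removes the first. For the second, see Section \ref{Sec:7}.
\end{Rem}

\section{Freitag's expansion for Jacobi forms}
\label{Sec:4}
We first compute the Fourier--Jacobi coefficients of a theta series.
Splitting the summation variable of $\theta_S^{(n+s)}$ into blocks $(Y,X)$ of $n$ and $s$ columns, we get, for $S$ of any size and $T\in\Lambda_s^+$,
\begin{equation}
\label{Eq:FJtheta}
(\theta_S^{(n+s)})_T(Z,W)=\sum_{X:\,S[X]=T}\theta_S^{(n)}(Z,XW).
\end{equation}

\begin{Lem}
\label{Lem:exp}
Let $n\ge1$ and $0\le s<p-1$. Let $G$ be an invariant series of degree $n+s$ whose coefficients of rank $>s$ vanish mod $p^m$.
Then there are unique $c_S\in\Z_{(p)}$ $(S\in\cC_s)$ with
\begin{equation}
\label{Eq:c}
a_G(0\perp T)=\sum_{S\in\cC_s}c_SA(S,T)\qquad(T\in\cC_s).
\end{equation}
They satisfy
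\begin{equation}
\label{Eq:top}
a_G(\mathfrak T)\equiv\sum_{S\in\cC_s}c_SA(S,\mathfrak T)\bmod p^m
\end{equation}
for all $0\le\mathfrak T\in\Lambda_{n+s}$ of rank $\ge s$. Moreover, for all $T\in\cC_s$,
\begin{equation}
\label{Eq:FJ}
G_T\equiv\epsilon(T)c_T\theta_T^{(n)}(Z,W)+\sum_{\substack{S\in\cC_s\\ \det S<\det T}}\ \sum_{S[X]=T}c_S\theta_S^{(n)}(Z,XW)\bmod p^m.
\end{equation}
\end{Lem}
\begin{proof}
Order $\cC_s$ by the determinant. By (\ref{Eq:tri}), the system (\ref{Eq:c}) is triangular, and its diagonal entries $\epsilon(T)$ are units. So it has a unique solution in $\Z_{(p)}$.

If $\mathfrak T$ has rank $s$, it is equivalent to some $0\perp T$, and (\ref{Eq:top}) follows from (\ref{Eq:c}).
If its rank is larger, both sides of (\ref{Eq:top}) vanish mod $p^m$.

Every $\mathfrak T$ with lower right block $T$ has rank $\ge s$. Hence $G_T\equiv\sum_Sc_S(\theta_S^{(n+s)})_T$ mod $p^m$.
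Now (\ref{Eq:FJ}) follows from (\ref{Eq:FJtheta}) and (\ref{Eq:tri}), since $\theta_T^{(n)}(Z,XW)=\theta_T^{(n)}(Z,W)$ when $T[X]=T$.
\end{proof}

From now on, $F$ is as in Theorem \ref{Thm:main}, the $c_S$ are the numbers given by the lemma for $G=F$ and $s=r$, and
\[\cS:=\{S\in\cC_r\mid c_S\not\equiv0\bmod p^m\}.\]
By (\ref{Eq:c}) and the definition of the $p$-rank, $\cS$ is not empty.

\begin{Prop}
\label{Prop:Jacobi}
Let $S\in\cS$ and $1\le j\le n$. Then $\theta_S^{(j)}(Z,W)$ is congruent mod $p^{m-\nu_p(c_S)}$ to an element of $J_S^{(j)}$.
In particular, $\theta_S^{(j)}$ is congruent mod $p^{m-\nu_p(c_S)}$ to an element of $M^{(j)}$.
\end{Prop}
\begin{proof}
Replacing $F$ by $\Phi^{n-j}F$ does not change the $c_S$, so we may take $j=n$.
For $T\in\cC_r$, define $\psi_T\in J_T^{(n)}$ recursively by
\[\epsilon(T)\psi_T(Z,W):=F_T(Z,W)-\sum_{\substack{S\in\cC_r\\ \det S<\det T}}\ \sum_{S[X]=T}\psi_S(Z,XW).\]
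By (\ref{Eq:FJ}) and induction on $\det T$, we have $\psi_T\equiv c_T\theta_T^{(n)}(Z,W)$ mod $p^m$.
For $S\in\cS$, the form $c_S^{-1}\psi_S$ therefore has coefficients in $\Z_{(p)}$ and satisfies the required congruence. For the last assertion, put $W=0$.
\end{proof}

\section{Description by theta series}
\label{Sec:5}
\subsection{Theta series of degree one mod $p$}
For $s\ge0$ we put
\[\Theta_s:=\{S\in\cC_s\mid\theta_S^{(1)}\equiv f\bmod p\ \text{ for some }f\in M^{(1)}\}.\]
Proposition \ref{Prop:Jacobi} gives $\cS\subset\Theta_r$. We shall see that $\Theta_s$ is empty for $s<r$, and deduce that $\Theta_r$ is finite.

\begin{Lem}
\label{Lem:weight}
For $i=1,2$, let $f_i\in M_{k_i}(\Gamma_0^{(1)}(L),\chi_i)_{\Z_{(p)}}$ with integers $k_i\ge0$ and $\chi_i^2=1$.
If $f_1\equiv f_2\not\equiv0$ mod $p$, then $\chi_1(d)d^{k_1}\equiv\chi_2(d)d^{k_2}$ mod $p$ for all $d$ prime to $pL$.
\end{Lem}
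\begin{proof}
After multiplying both forms by the cusp form $\Delta=q-24q^2+\cdots$ of weight $12$, we may assume that their constant terms vanish.
For a prime $\ell\equiv d$ mod $pL$, the Hecke operator $T_\ell$ acts by
\[f_i|T_\ell=\sum_ua_{f_i}(\ell u)q^u+\chi_i(\ell)\ell^{k_i-1}f_i(\ell\tau).\]
Therefore
\[f_1|T_\ell-f_2|T_\ell\equiv\bigl(\chi_1(d)d^{k_1-1}-\chi_2(d)d^{k_2-1}\bigr)f_1(\ell\tau)\bmod p.\]
As $\ell$ runs over the infinitely many such primes, the left side has only finitely many reductions.
The reductions of the $f_1(\ell\tau)$ are pairwise distinct, because their orders in $q$ are.
So the factor in parentheses vanishes mod $p$.
\end{proof}

\begin{Cor}
\label{Cor:weight}
If $S\in\Theta_s$, then $2k-s=t(p-1)$ with $t\in\Z$, and $\chi=\chi_S\bigl(\frac{*}{p}\bigr)^t$.
\end{Cor}
\begin{proof}
Let $f\in M^{(1)}$ be congruent to $\theta_S^{(1)}$. Then $f^2\equiv\theta_{S\perp S}^{(1)}$ mod $p$, and these forms have weights $2k$ and $s$.
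Take a large prime $d\equiv1$ mod $4$ which is a primitive root mod $p$.
Both characters are $1$ at $d$, so the lemma gives $d^{2k}\equiv d^s$ mod $p$, that is, $2k-s=t(p-1)$.
Thus $s$ is even, and the lemma applies to $f$ and $\theta_S^{(1)}$ themselves. It gives
\[\chi(d)\chi_S(d)\equiv d^{-t(p-1)/2}\equiv\Bigl(\frac dp\Bigr)^t\bmod p\]
for all $d$ prime to $pN\,{\rm level}(S)$. The outer terms are $\pm1$, so they are equal.
\end{proof}

\begin{Prop}
\label{Prop:finite}
Suppose that $p>r+1$ and $\Theta_r\ne\emptyset$. Then $\Theta_s=\emptyset$ for $0\le s<r$, and $\Theta_r$ is finite.
\end{Prop}
\begin{proof}
If $\Theta_s\neq\emptyset$, then $s\equiv2k\equiv r$ mod $p-1$ by the corollary. This is impossible for $0\le s<r<p-1$.

Suppose that $\Theta_r$ is infinite. Since $M^{(1)}$ has finitely many reductions, there are $f\in M^{(1)}$ and distinct $S_1,S_2,\ldots\in\cC_r$ with $\theta_{S_j}^{(1)}\equiv f$ mod $p$ for all $j$.
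By the first inequalities in (\ref{Eq:red}), we can pass to a subsequence in which the upper left block of some size $s$ is a fixed $T\in\Lambda_s^+$, while the other diagonal entries tend to infinity. Here $0\le s<r$, as the $S_j$ are distinct.
By the last inequality in (\ref{Eq:red}), $S_j[x]\to\infty$ uniformly for $x\in\Z^r$ outside $\Z^s\times\{0\}$.
Hence each coefficient of $\theta_T^{(1)}$ equals the corresponding coefficient of $\theta_{S_j}^{(1)}$ for large $j$.
It follows that $\theta_T^{(1)}\equiv f$ mod $p$, contrary to $\Theta_s=\emptyset$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main} (1)}
We have $\emptyset\ne\cS\subset\Theta_r$, so $\cS$ is finite by Proposition \ref{Prop:finite}.
The assertions on $t$, $\chi_S$ and $\theta_S^{(n)}$ are contained in Corollary \ref{Cor:weight} and Proposition \ref{Prop:Jacobi}.
It remains to show that the invariant series
\[G:=F-\sum_{S\in\cS}c_S\theta_S^{(n+r)}\]
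vanishes mod $p^m$. Suppose not, and let $s$ be the largest rank of an index $\mathfrak T$ with $a_G(\mathfrak T)\not\equiv0$ mod $p^m$. By (\ref{Eq:top}), we have $s<r$.

Lemma \ref{Lem:exp} applies to the series $H:=\Phi^{n+r-s-1}G$ of degree $1+s$. It gives numbers $b_T$ $(T\in\cC_s)$, not all divisible by $p^m$.
Choose $T$ of least determinant with $b_T\not\equiv0$ mod $p^m$. Then (\ref{Eq:FJ}) and (\ref{Eq:FJtheta}) give, modulo $p^m$,
\[\epsilon(T)b_T\theta_T^{(1)}\equiv H_T(\tau,0)=(\Phi^{n+r-s-1}F)_T(\tau,0)-\sum_{S\in\cS}A(S,T)\,c_S\theta_S^{(1)}.\]
The first term on the right lies in $M^{(1)}$. By Proposition \ref{Prop:Jacobi}, each $c_S\theta_S^{(1)}$ is congruent mod $p^m$ to an element of $M^{(1)}$.
Hence so is $\epsilon(T)b_T\theta_T^{(1)}$. Dividing by $\epsilon(T)b_T$, whose valuation is less than $m$, we find $T\in\Theta_s$.
This contradicts Proposition \ref{Prop:finite}. \qed

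\section{Specification of levels}
\label{Sec:6}
\begin{Prop}
\label{Prop:level}
Let $S\in\Lambda_r^+$, and write $\det(2S)=p^\alpha h$ with $p\nmid h$.
If some $\psi\in J_S^{(1)}$ satisfies $\psi\equiv\theta_S^{(1)}(\tau,w)$ mod $p$, then ${\rm level}(S)\mid p^{2\alpha}N$.
\end{Prop}
\begin{proof}
Let $y\in\Z^r$ and $v:=p^\alpha(2S)^{-1}y$. Then $2Sv$ and $hv$ are integral, and $2S[v]=p^{2\alpha}(2S)^{-1}[y]$.
Since $y$ is arbitrary, it suffices to prove that $NS[v]\in\Z$.
We compare the functions
\[f_v(\tau):=\psi(\tau,v)\qquad\text{and}\qquad f_0(\tau):=\psi(\tau,0)\in M^{(1)}.\]

First we check that $f_v$ is a modular form of weight $k$ for $\Gamma(L)$, where $L:=Nh^2$.
For $\gamma=\smat{*}{*}{c}{d}\in{\rm SL}_2(\Z)$, the definition of $\psi|\gamma$ gives
\begin{equation}
\label{Eq:tors}
(f_v|_k\gamma)(\tau)=\e\bigl(c(c\tau+d)S[v]\bigr)\,(\psi|\gamma)\bigl(\tau,(c\tau+d)v\bigr).
\end{equation}
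If $\gamma\in\Gamma(L)$, then (J1), and (J2) with $\lambda=cv$ and $\mu=(d-1)v$, turn the right side into $\e(c(d-2)S[v])f_v=f_v$.
For any $\gamma$, a term $\e(u\tau+2\,{}^txSw)$ of $\psi|\gamma$ contributes
\begin{equation}
\label{Eq:term}
\e\bigl(cdS[v]+2d\,{}^txSv\bigr)\,q^{(u-S[x])+S[x+cv]}
\end{equation}
to (\ref{Eq:tors}). By (J3) the exponent is nonnegative, so $f_v$ is holomorphic at the cusps.

Again by (J3), each exponent arises from only finitely many pairs $(u,x)$, and the first factor in (\ref{Eq:term}) is an $h^2$-th root of unity.
For $N\mid c$ we have $\psi|\smat{1}{0}{c}{1}=\psi$, so we may insert the congruence $\psi\equiv\theta_S^{(1)}(\tau,w)$ into (\ref{Eq:tors}).
With $\mathfrak p$ as in Theorem \ref{Thm:qexp}, and using $2Sv\in\Z^r$, we obtain
\begin{equation}
\label{Eq:cusp}
f_v|_k\smat{1}{0}{c}{1}\equiv\e(cS[v])\sum_{x\in\Z^r}q^{S[x+cv]}\bmod\mathfrak p\qquad(N\mid c).
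\end{equation}

The case $c=0$ shows that $f_v\equiv\theta_S^{(1)}\equiv f_0$ mod $\mathfrak p$.
As $L$ and $N$ contain the same power of $p$, Theorem \ref{Thm:qexp} applies to $f_v-f_0$ and $\gamma=\smat{1}{0}{N}{1}$. It gives
\[f_v|_k\gamma\equiv f_0|_k\gamma=f_0\equiv\theta_S^{(1)}\bmod\mathfrak p.\]
The constant term of $\theta_S^{(1)}$ is $1$. For $c=N$, the constant term on the right of (\ref{Eq:cusp}) is $\e(NS[v])$ if $Nv\in\Z^r$, and $0$ otherwise.
Hence $\e(NS[v])\equiv1$ mod $\mathfrak p$. This root of unity has order prime to $p$, so it equals $1$. Thus $NS[v]\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main} (2)]
By Proposition \ref{Prop:Jacobi} with $j=1$, Proposition \ref{Prop:level} applies to every $S\in\cS$.
So any $e\ge2\max\nu_p(\det2S)$ will do, where $S$ runs over the finite set $\Theta_r$.
This set depends only on $p$, $k$, $N$, $\chi$ and $r$, and for given $p$ and $N$ there are finitely many choices of $\chi$ and $r$.
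\end{proof}

\section{The case $p=r+1$}
\label{Sec:7}
We show that Theorem \ref{Thm:main} (1) fails for $r=p-1$ and every $n\ge1$.
Let $2S$ be a Gram matrix of the root lattice $A_{p-1}=\{x\in\Z^p\mid\sum x_i=0\}$. Then $\det(2S)={\rm level}(S)=p$ and $\epsilon(S)=2\cdot p!$.
The cyclic permutation of the coordinates has order $p$ and fixes only $0$, so the theta series of $S$ and of $2S$ are congruent to $1$ mod $p$. Hence
\[F:=\frac1p\bigl(\theta_S^{(n+r)}-\theta_{2S}^{(n+r)}\bigr)\in M_{r/2}(\Gamma_0^{(n+r)}(2p),\chi_S)\]
has integral coefficients. Since $a_F(0\perp S)=2(p-1)!$, it is mod $p^m$ singular of $p$-rank $r$ for every $m$.
On the other hand, $\det(2S)$ is squarefree, so for each $R\in\Lambda_r^+$ the number $A(R,S)$ is $0$ or $\epsilon(S)$, and thus divisible by $p$.
Therefore $F$ is not congruent mod $p$ to any $\Z_{(p)}$-linear combination of the $\theta_R^{(n+r)}$.

This $F$ is itself singular, so the example is compatible with the weaker expectation \cite[Conjecture 3.1]{BK2} that mod $p^m$ singular forms are always congruent to singular forms.

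\begin{thebibliography}{99}
\bibitem{ABR} S. Ahlgren, O. Beckwith, M. Raum, Scarcity of congruences for the partition function, arXiv:2006.07645.
\bibitem{BK1} S. B\"ocherer, T. Kikuta, On mod $p$ singular modular forms, Forum Math. 28 (2016); arXiv:1305.2813.
\bibitem{BK2} S. B\"ocherer, T. Kikuta, Structure theorem for mod $p^m$ singular Siegel modular forms, arXiv:2302.00309.
\bibitem{BK3} S. B\"ocherer, T. Kikuta, On mod $p$ singular modular forms II, arXiv:2601.08291.
\bibitem{BR} S. B\"ocherer, S. Raghavan, On Fourier coefficients of Siegel modular forms, J. Reine Angew. Math. 384 (1988), 80--101.
\bibitem{DR} P. Deligne, M. Rapoport, Les sch\'emas de modules de courbes elliptiques, in: Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.
\bibitem{EZ} M. Eichler, D. Zagier, The theory of Jacobi forms, Progress in Math. 55, Birkh\"auser, 1985.
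\bibitem{Frei} E. Freitag, Singular modular forms and theta relations, Lecture Notes in Math. 1487, Springer, 1991.
\bibitem{Kat} N. M. Katz, $p$-adic properties of modular schemes and modular forms, in: Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973, 69--190.
\bibitem{Kli} H. Klingen, Introductory lectures on Siegel modular forms, Cambridge University Press, 1990.
\bibitem{RR} O. K. Richter, M. Westerholt-Raum, Sturm bounds for Siegel modular forms, Res. Number Theory 1 (2015).
\bibitem{Se} J.-P. Serre, Formes modulaires et fonctions z\^eta $p$-adiques, in: Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973, 191--268.
\bibitem{Zie} C. Ziegler, Jacobi forms of higher degree, Abh. Math. Sem. Univ. Hamburg 59 (1989), 191--224.
\end{thebibliography}

\end{document}
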